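\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
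\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title[The sharp range of K-stability for weighted hypersurfaces]{The sharp range of K-stability for Fano weighted hypersurfaces via derivations and convex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $a,k\ge2$, we prove that the quasi-smooth Fano hypersurfaces of degree $ak+1$ in $\bP(1^{n+1},a)$ are all K-stable if and only if $n<a^2k(k-1)/(a-1)$. This extends the K-stability theorem of Campo, Fujita, Sano and Tasin for these hypersurfaces from index one to the largest possible range of indices. For arbitrary weights we give an explicit bound on the index that forces K-stability. It is again optimal for infinitely many families with two weights greater than one.

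The proofs study the derivations which the partial derivatives induce on an optimal degeneration of the ambient space.
\end{abstract}

\maketitle

\section{Introduction}

A klt Fano variety $X$ is K-stable if and only if its stability threshold satisfies $\delta(X;-K_X)>1$, and it then carries a K\"ahler--Einstein metric \cite{Fuj19,Li17,BJ20,LXZ22}. Smooth Fano hypersurfaces of degree at least three in $\bP^{n+1}$ are expected to be K-stable whatever their index. For quasi-smooth weighted hypersurfaces this fails, and one would like to know how large the index can be before a family acquires a member that is not K-stable.

The first case to consider is $\bP(1^{n+1},a)$. Campo, Fujita, Sano and Tasin \cite[Theorem 1.1]{CFST} proved that its quasi-smooth Fano hypersurfaces of index one and dimension $n\ge3$ are K-stable. Their essential case is that of degree $d=ak+1$, where the hypersurface passes through the singular point of the ambient space. They also found K-unstable members in these degrees when $n$ is large. We close the gap between these two results.

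\begin{theorem}\label{thm:one}
Let $a,k\ge2$ be integers, and set
\[
d=ak+1,\qquad n_0=\frac{a^2k(k-1)}{a-1}.
\]
Let $X=X_d\subset\bP(1^{n+1},a)$ be a quasi-smooth Fano hypersurface, of any index.
\begin{enumerate}
\item If $n<n_0$, then $X$ is K-stable.
\item If $n_0\le n\le(d-1)(d-3)$, then
\[
\delta(X;\cO_X(1))\ge\frac{n(n+1)}{n+d-1}.
\]
In particular, $X$ is K-semistable if $n=n_0$.
\end{enumerate}
\end{theorem}

Neither the range in (1) nor the lower bound in (2) can be improved.

\begin{example}[{\cite[Section 7.2]{CFST}, see also Lemma \ref{lem:eckardt}}]\label{ex:eckardt}
The quasi-smooth hypersurface
\[
X=\bigl(x_{n+1}^kx_0+x_0^d+\cdots+x_n^d=0\bigr)\subset\bP(1^{n+1},a)
\]
has a generalized Eckardt point, and $\delta(X;\cO_X(1))\le n(n+1)/(n+d-1)$. Its index is $n-a(k-1)$. Hence it is not K-stable if $n\ge n_0$, and it is K-unstable if $n>n_0$.
\end{example}

For instance, the quasi-smooth Fano hypersurfaces of degree $21$ in $\bP(1^{n+1},2)$ are all K-stable exactly when the index is at most $341$.

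Our second result allows arbitrary weights.

\begin{theorem}\label{thm:general}
Let $X=X_d\subset\bP(a_0,\dots,a_{n+1})$ be a well-formed quasi-smooth Fano hypersurface of dimension $n\ge2$ and index $r=\sum a_i-d$ which is not a linear cone. Let $a_0$ be the smallest weight. Omit from the list of weights at most one entry that divides $d$, let $h_1\ge h_2$ be the two largest remaining entries, and set
\[
h=\max\{h_1,\ 2h_2+2a_0\}.
\]
If $d>h$ and
\begin{equation}\label{eq:bound}
r<(n+1)\,a_0\,\frac{d-a_0-h}{d-2a_0},
\end{equation}
then $X$ is K-stable. If $d>h$ and the two sides of \eqref{eq:bound} are equal, then $X$ is K-semistable.
\end{theorem}

For comparison, $r\le(n+1)a_0$ is necessary for K-semistability. This is the Lichnerowicz obstruction of \cite{GMSY}. The factor by which \eqref{eq:bound} differs from it is exact in the following cases, which extend part of \cite[Theorem 1.3]{CFST} to all indices.

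\begin{corollary}\label{cor:two}
Let $n\ge3$ and $a,b,k\ge2$, and set $d=bk+1$. Assume that $d>a$, that $r=n+a+b-d$ is positive, and that one of the following holds:
\begin{itemize}
\item $a\mid d$ and $b\ge4$;
\item $a\mid d-1$ and $b\ge2a+2$.
\end{itemize}
Then the quasi-smooth hypersurfaces $X_d\subset\bP(1^n,a,b)$ are all K-stable if and only if
\[
r<(n+1)\frac{d-1-b}{d-2}.
\]
\end{corollary}

We do not know whether $h$ can be replaced by $h_1$ in Theorem \ref{thm:general} whenever $d>2h_1$. Theorem \ref{thm:one} does this for its families. Also, our method decides whether $\delta(X;-K_X)>1$ but does not measure the excess, so it does not recover the numerical lower bounds of \cite{CFST} in index one.

Here is the strategy. If $X\subset\bP$ is not K-stable, then neither is the pair $(\bP,cX)$ for a suitable $c<1$. We pass to an optimal degeneration of this pair, in the sense of \cite{BLZ22,LXZ22}. The polynomial ring degenerates to a bigraded ring $B$. The partial derivatives degenerate to commuting locally nilpotent derivations of $B$, and the equation of $X$ becomes affine-linear along their orbits. Spreading a valuation out along these orbits, which we call \emph{thickening}, lowers its log discrepancy.

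The aim is to thicken a well-chosen valuation so far that it contradicts the optimality of the degeneration. The obstacle is that the derivations may vanish to high order along the valuation. A concavity estimate on an Okounkov cone (Proposition \ref{prop:convex}) controls this vanishing, and is the main technical point.

The pairs $(\bP,cX)$ and the relevant value of $c$ are familiar from conical K\"ahler--Einstein metrics and wall crossing \cite{LS14,ADL24}. Thickening is a case of Berkovich's product of points under a group action \cite[Chapter 5]{Ber90}. The use of barycenters of Okounkov bodies follows \cite{BC11,BJ20,CFST}.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and recalls optimal degenerations. Sections \ref{sec:thick} and \ref{sec:convex} develop the two general tools. Section \ref{sec:degen} constructs the ring $B$ and its derivations, and Section \ref{sec:null} derives numerical constraints on them. Theorems \ref{thm:one} and \ref{thm:general} and Corollary \ref{cor:two} are proved in Sections \ref{sec:one}, \ref{sec:general} and \ref{sec:two}.

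\subsection{Known results for standard hypersurfaces}
A smooth hypersurface in $\bP^{n+1}$ of degree $d\ge3$ and index $r$ is known to be K-stable when $r\le2$ or $n\ge r^3$; see \cite{AZ22,AZ23} and the references there. K.~Liu and H.~Xu \cite{LX26} have recently treated all quartics and the range $n\le2d$. Their paper also gives an account of the work of Kong--Shen--Zhao--Zhao and Pan--Wu on cubics. For cubics and quartics of large dimension, these authors analyze a K-polystable limit of the hypersurface itself.

\subsection{Known results for weighted hypersurfaces}
The case of surfaces was begun by Johnson and Koll\'ar \cite{JK01} and completed for all indices by Jeong, Kim and Won \cite{JKW26}. The terminal threefolds of index one were completed by Campo and Okada \cite{CO24}. In any dimension, Sano and Tasin \cite{ST24} proved $\delta(X;\cO_X(1))\ge(n+1)a_i/d$ when a weight $a_i>1$ divides $d$. For equations of Fermat type see \cite{LST}, and for general members of certain families see \cite{CDD26}. The closest work to ours is \cite{CFST}. In the situation of Theorem \ref{thm:one} it gives $\delta(X;\cO_X(1))\ge(n+1)/(d-a)$, which exceeds the index only when the index is one.

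\section{Preliminaries}\label{sec:prelim}

We work over $\bC$. For a projective klt pair $(V,\Delta)$ and an ample $\bQ$-divisor $H$, the stability threshold is
\[
\delta(V,\Delta;H)=\inf_v\frac{A_{V,\Delta}(v)}{S(H;v)}.
\]
Here $v$ runs over divisorial valuations, $A_{V,\Delta}$ is the log discrepancy, and $S$ is the expected vanishing order \cite{BJ20}.

\subsection{Filtrations}
A \emph{graded domain} $B=\bigoplus_{k\ge0}B_k$ is always finitely generated, with $B_0=\bC$ and $B_k\ne0$ for $k\gg0$. We allow all degrees to be rescaled by a positive rational number. Let $N=\dim B$.

\begin{definition}
A \emph{filtration} of $B$ is a real function $F$ on the nonzero homogeneous elements, extended by $F(0)=\infty$, such that $|F(s)|\le C\deg s$ for a constant $C$, and
\[
F(ss')\ge F(s)+F(s'),\qquad F(s+s')\ge\min\{F(s),F(s')\}\ \text{ if }\deg s=\deg s'.
\]
We set
\[
\sigma(F)=N\lim_{k\to\infty}\frac{1}{k\dim B_k}\max_{\{s_i\}}\sum_iF(s_i),
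\]
where $\{s_i\}$ runs over the bases of $B_k$. The limit exists by \cite{BC11}.
\end{definition}

If $B$ is the section ring of $H$ and $v$ is a divisorial valuation on $\Proj B$, then $\sigma(v)=N\cdot S(H;v)$. Two filtrations of a vector space have a common compatible basis. So, for $\lambda\ge0$,
\begin{equation}\label{eq:add}
F\ge F_1+\lambda F_2\quad\Longrightarrow\quad\sigma(F)\ge\sigma(F_1)+\lambda\sigma(F_2).
\end{equation}
If $y_1,\dots,y_p$ is a homogeneous regular sequence, then $B$ is free over $\bC[y_1,\dots,y_p]$. In the resulting basis of $B_k$, the average exponent of $y_j$ is asymptotic to $k/(N\deg y_j)$. Hence
\begin{equation}\label{eq:regular}
F\ge0\quad\Longrightarrow\quad\sigma(F)\ge\sum_{j=1}^p\frac{F(y_j)}{\deg y_j}.
\end{equation}

\subsection{Valuations and forms}
We call a valuation $u$ of $K=\Frac B$ \emph{divisorial} if it is a nonnegative rational multiple of $\ord_E$, for a prime divisor $E$ on some model of $K$. It need not have a center on $\Spec B$.

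The forms $ds/s$ with $s\in K^*$ generate a free module of rank $N$ over the valuation ring. If $u$ is nontrivial, a basis is $dt_1/t_1,\dots,dt_N/t_N$, whenever $u(t_1)\ne0$ and $t_2,\dots,t_N$ are units with algebraically independent residues. This lattice defines the order $u(\omega)$ of any rational differential form; compare \cite{Tem16}. Such a basis can be completed to one of the same kind in any larger function field with a divisorial valuation extending $u$. So orders of forms are preserved by pull-back.

Dually, a derivation $D$ has order $u(D)=\min_{s\in K^*}u(Ds/s)$. For a top form $\Omega$ we have
\begin{equation}\label{eq:contract}
u(\iota_D\Omega)=u(\Omega)+u(D).
\end{equation}
If $B$ is normal and $\omega_B$ is generated by a homogeneous form $\Omega$, we put $A(u)=u(\Omega)$. This is the usual log discrepancy for valuations centered on $\Spec B$. When $B$ is the section ring of a Weil divisor, it is also the usual log discrepancy for valuations induced from $\Proj B$.

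We refer to the two gradings of $\gr_vB$ as \emph{degree} and \emph{weight}. The next lemma is standard.

\begin{lemma}\label{lem:canonical}
Let $B$ be a normal Gorenstein graded domain. Let $v\ge0$ be a homogeneous $\bQ$-valued valuation such that $\gr_vB$ is finitely generated and normal. Then $v$ is divisorial, and the canonical module of $\gr_vB$ is generated by a form of degree $\deg\Omega$ and weight $A(v)$.
\end{lemma}

\begin{proof}
Rescale $v$ to take integer values. The extended Rees algebra gives a family over a line with coordinate $z$, whose central fiber is $\Spec\gr_vB$. The order along this fiber restricts to $v$, so $v$ is divisorial. The form $\Omega\wedge dz$ vanishes to order $A(v)$ along this fiber and has no other zeros or poles. Now restrict the relative form $z^{-A(v)}\Omega$ to the central fiber.
\end{proof}

\subsection{Optimal degenerations}

\begin{theorem}[{\cite[Theorem 1.2]{LXZ22}, \cite[Theorem 1.1]{BLZ22}}]\label{thm:optimal}
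Let $(V,\Delta)$ be a log Fano pair with $\delta(V,\Delta;-K_V-\Delta)\le1$. Then some divisorial valuation computes the stability threshold. Every such valuation induces a special test configuration, whose central fiber $(V_0,\Delta_0)$ is a log Fano pair with the same stability threshold.
\end{theorem}

\begin{remark}\label{rem:cone}
We use this for $(V,\Delta)=(X,0)$ and $(\bP,cX)$, where $X\subset\bP$ is well-formed and quasi-smooth. Rescale the valuation $v$ to take integer values on the homogeneous coordinate ring of $V$. Then $\cO_V(1)$ extends to a $\bQ$-Cartier Weil divisor on the test configuration. Its reflexive powers are Cohen--Macaulay \cite[Corollary 5.25]{KM98}, so they commute with restriction to $V_0$. By Kawamata--Viehweg vanishing, the associated graded ring of the coordinate ring is therefore the section ring of an ample Weil divisor on $V_0$. This divisor is proportional to $-K_{V_0}$. Hence the graded ring is finitely generated, normal, klt and Cohen--Macaulay.
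\end{remark}

\section{Thickening process}\label{sec:thick}

Let $D_1,\dots,D_q$ be commuting homogeneous derivations of negative degree of a graded domain $B$. They are locally nilpotent. For a multi-index $I$, write $D^I=\prod D_i^{I_i}$. We set
\[
\deg_{D_1,\dots,D_q}(s)=\max\{|I|\mid D^Is\ne0\},\qquad b(D_1,\dots,D_q)=-\sigma(-\deg_{D_1,\dots,D_q}).
\]
We say that derivations are \emph{independent} if they are linearly independent over $\Frac B$.

Suppose that $D_1,\dots,D_q$ are independent and that $\sum\varphi_iD_i$ commutes with each $D_j$. Taking brackets gives $D_j\varphi_i=0$ for all $i,j$. Consequently, within a commuting family, all maximal independent subsets give the same degree function and the same number $b$.

\begin{definition}
Let $u$ be a homogeneous divisorial valuation and let $\mu_1,\dots,\mu_q\in\bQ$. The \emph{thickening} of $u$ by $D_1,\dots,D_q$ to the levels $\mu_1,\dots,\mu_q$ is
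\[
u'(s)=\min_I\Bigl(u(D^Is)-\sum_iI_i\mu_i\Bigr).
\]
\end{definition}

Clearly $u'\le u$ and $u'(D_is)\ge u'(s)+\mu_i$. One can also obtain $u'$ by thickening by one $D_i$ at a time.

\begin{lemma}\label{lem:thick}
Assume that $B$ is normal and that $\omega_B$ is generated by $\Omega$. Then $u'$ is a homogeneous divisorial valuation, and
\begin{equation}\label{eq:thickA}
A(u')=\min_{J\subset\{1,\dots,q\}}\Bigl(u(\iota_{D_J}\Omega)-\sum_{i\in J}\mu_i\Bigr),\qquad D_J=\bigwedge_{i\in J}D_i.
\end{equation}
If $q=1$ and $\lambda=\max\{0,\mu_1-u(D_1)\}$, then
\begin{equation}\label{eq:thickone}
A(u')=A(u)-\lambda,\qquad\sigma(u')\ge\sigma(u)-\lambda\,b(D_1).
\end{equation}
\end{lemma}

\begin{proof}
Extend $u$ monomially to $K(z_1,\dots,z_q)$, giving $z_i$ the value $-\mu_i$. Then $u'$ is the pull-back of this divisorial valuation by the coaction $\alpha^*(s)=\sum_ID^I(s)z^I/I!$. So $u'$ is divisorial. The group $\bG_a^q$ preserves $\Omega$, because the units of $B$ are constant. Thus
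\[
\alpha^*\Omega=\sum_J\pm\,dz_J\wedge\iota_{D_J}\Omega,
\]
and taking orders gives \eqref{eq:thickA}.

For $q=1$, the formula for $A(u')$ follows from \eqref{eq:contract}. Since $u(D_1^js)\ge u(s)+ju(D_1)$, we have $u'\ge u-\lambda\deg_{D_1}$. Now apply \eqref{eq:add}.
\end{proof}

\section{Barycenters of convex cones and vanishing of derivations}\label{sec:convex}

We begin with an estimate in one variable.

\begin{lemma}\label{lem:gamma}
Let $q\ge1$ be an integer and $0<\ell<\infty$. Let $\beta_q$ be the mean of the probability measure on $[0,\ell]$ proportional to $x^{q-1}e^{-x}dx$. Then $\beta_q<q$ and
\[
\frac{\beta_q}{\ell-\beta_q}\le q-\frac{\beta_q}{2}.
\]
\end{lemma}

\begin{proof}
The measure on $[0,\infty)$ has mean $q$, so $\beta_q<q$. Put $\gamma_q=\ell-\beta_q$. Integrating the derivative of $x^q(\ell-x)e^{-x}$ over $[0,\ell]$ gives $\beta_q=q\gamma_q-\beta_q\gamma_{q+1}$. So it is enough to show that $\gamma_{q+1}\ge\gamma_q/2$.

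Put $T_q=\sum_{i\ge q}\ell^i/i!$. Then $\int_0^\ell x^{q-1}e^{-x}dx=(q-1)!\,e^{-\ell}T_q$, so $\beta_q=qT_{q+1}/T_q$ and
\[
\frac{\gamma_q}{\ell}=\frac1{T_q}\sum_{i\ge q}\frac{\ell^i}{i!}\cdot\frac{i+1-q}{i+1}.
\]
The last fraction increases with $i$. Hence this weighted average does not decrease if we restrict it to $i\ge q+1$. For such $i$ we have $i+1-q\le2(i-q)$. This gives $\gamma_q\le2\gamma_{q+1}$.
\end{proof}

The next proposition says that derivations with large $b$ cannot vanish to high order along a filtration with small $\sigma$.

\begin{proposition}\label{prop:convex}
Let $D_1,\dots,D_q$ be independent commuting derivations of degree $-1$ of a graded domain $B$, with $1\le q<N$. Set $b=b(D_1,\dots,D_q)$. Let $F\ge0$ be a filtration of $B$.
\begin{enumerate}
\item We have $0<b\le q$ and $b\le\sum_ib(D_i)$.
\item Let $\mu\ge0$, and let $F'\le F$ be a filtration with $F'(D_is)\ge F'(s)+\mu$ for all $i$ and $s$. Then, for every $0\le\eta<q$,
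\[
\sigma(F)-\sigma(F')\ge\mu\Bigl(b-\frac{\eta^2}{2(q-\eta)}\Bigr)-(q-\eta)\,\sigma(F).
\]
\item Let $q=1$, and suppose that $F(D_1s)\ge F(s)+\theta$ for all $s$, where $\theta>0$. Then $b<1$ and
\[
\sigma(F)\ge\frac{2\theta b}{2-b}>\theta b.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B^\circ$ be the common kernel of the $D_i$. By the local slice construction \cite[Chapter 1]{Fre17}, we can write
\[
B\subset B^\circ[1/s_0][z_1,\dots,z_q],\qquad D_i=\partial/\partial z_i,
\]
with $s_0\in B^\circ$ homogeneous and each $z_i$ homogeneous of degree $1$. Choose a valuation $\nu^\circ$ of rank $N-q$ on the homogeneous elements of $B^\circ[1/s_0]$ which records the degree and has one-dimensional leaves. For homogeneous $s\in B$, let $z^j$ be its largest monomial in the graded lexicographic order, and let $s_j$ be its coefficient. Put $\nu(s)=(j,\nu^\circ(s_j))$. This is a valuation with one-dimensional leaves, and
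\begin{equation}\label{eq:lower}
\nu(D_is)=\nu(s)-e_i\quad\text{if }j_i>0.
\end{equation}

Let $\mathbf O\subset\bR^q_{\ge0}\times\bR^{N-q}$ be the closed convex cone generated by the values of $\nu$. By \eqref{eq:lower}, it is stable under decreasing the coordinates $j_i$ towards zero. The degree is a linear function on $\mathbf O$, with $\deg e_i=1$. Let $\bE$ denote the mean for the probability measure on $\mathbf O$ proportional to $e^{-\deg}$ times Lebesgue measure.

A filtration $F$ has a concave transform $G_F$ on the interior of $\mathbf O$ \cite{BC11}; see \cite{Bou14} for Okounkov bodies of general valuations. It is the homogeneous concave envelope of $\gamma\mapsto\max\{F(s)\mid\nu(s)=\gamma\}$, and $\sigma(F)=\bE[G_F]$. We have $\deg_{D_1,\dots,D_q}(s)=|j|$ and $\deg_{D_i}(s)\ge j_i$. Therefore $b=\bE[|j|]$ and $b(D_i)\ge\bE[j_i]$.

Decompose $\mathbf O$ into the segments $\{(x\omega,y)\mid0<x<\ell\}$. Here $y\in\bR^{N-q}$ and $\omega\in\bR^q_{\ge0}$ with $\sum\omega_i=1$ are fixed, and $\ell\in(0,\infty]$ depends on them. The conditional measure on a segment is proportional to $x^{q-1}e^{-x}dx$. Let $\beta\in(0,q]$ be the conditional mean of $x=|j|$. Then $b=\bE[\beta]$, and (1) follows.

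For (2), fix a segment in the interior of $\mathbf O$. Let $m$ and $m'$ be the conditional means of $G_F$ and $G_{F'}$, and let $G_0$ be the limit of $G_F$ as $x\to0$. As $G_F$ is concave and nonnegative, we have $G_F\ge(1-x/\ell)G_0$. Thus $m\ge(1-\beta/\ell)G_0$. By \eqref{eq:lower}, the function $G_{F'}+\mu x$ is nonincreasing along the segment. Since $G_{F'}\le G_F$, we get $m'\le G_0-\mu\beta$. Together with Lemma \ref{lem:gamma}, this gives
\begin{equation}\label{eq:segment}
m-m'\ge\mu\beta-\frac{\beta}{\ell-\beta}\,m\ge\mu\beta-\Bigl(q-\frac\beta2\Bigr)m,
\end{equation}
where $\beta/(\ell-\beta)=0$ if $\ell=\infty$.

We claim that
\[
m-m'\ge\mu\beta-\frac{\mu\eta^2}{2(q-\eta)}-(q-\eta)m.
\]
This is clear from \eqref{eq:segment} if $\beta\ge2\eta$. If $\beta<2\eta$, then, as $m-m'\ge0$, we may multiply the right side of \eqref{eq:segment} by $(q-\eta)/(q-\beta/2)\in(0,1)$. We obtain
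\[
m-m'\ge\mu\beta-\mu\,\frac{\beta(\eta-\beta/2)}{q-\beta/2}-(q-\eta)m.
\]
The claim follows from $\beta(\eta-\beta/2)\le\eta^2/2$. Averaging over the segments proves (2).

For (3), take $F'=F$ and $\mu=\theta$ in \eqref{eq:segment}. The first inequality forces $\ell<\infty$, so $\beta<1$. The second gives $m\ge2\theta\beta/(2-\beta)$. Now apply Jensen's inequality.
\end{proof}

\begin{remark}\label{rem:degree}
For a single nonzero derivation $D$ of degree $-e<0$, rescaling the grading gives $0<b(D)\le1/e$. Under the hypothesis of (3), it also gives $\sigma(F)>\theta\,b(D)$.
\end{remark}

\section{Degenerating weighted projective spaces and their hypersurfaces}\label{sec:degen}

\begin{setup}\label{setup:main}
Let $X=(f=0)\subset\bP=\bP(a_0,\dots,a_{n+1})$ be a well-formed quasi-smooth Fano hypersurface of degree $d$ and index $r$, which is not a linear cone. Let $R=\bC[x_0,\dots,x_{n+1}]$ and $N=n+2$.

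\emph{We divide all degrees by the smallest weight.} Thus the $a_i$, $d$ and $r$ are rational numbers, and $a_0=1\le a_i$. Let $H$ be the class of degree $1$, so that $-K_X\sim_\bQ rH$.

Fix a rational number $\delta_0<n+1$, and assume that
\[
\delta(X;H)\le\delta_0\le r.
\]
We set
\[
\rho_0=\frac{\delta_0}{n+1},\qquad c=1-\frac{\rho_0}{d},\qquad\vartheta=r-\delta_0,\qquad\tau=d-1.
\]
The pair $(\bP,cX)$ is log Fano, and $-K_\bP-cX\sim_\bQ(r+\rho_0)H$. Finally, we set
\[
\rho=\frac{\delta(\bP,cX;H)}{N},\qquad\eps=1-\rho.
\]
\end{setup}

Let $v$ be a homogeneous valuation on $R$. We write $f$ also for the initial form of $f$ in $\gr_vR$. We say that $v$ is \emph{split} if $\gr_vR$ has a bihomogeneous derivation $\xi$ with $\xi f=1$. Such a $\xi$ has degree $-d$, so it is locally nilpotent. By the slice theorem, $\gr_vR$ is then the polynomial ring $(\ker\xi)[f]$.

\begin{lemma}\label{lem:lift}
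Let $w$ be a divisorial valuation computing $\delta(X;H)$. There is a nontrivial divisorial valuation $v$ on $\bP$ such that, with $t=v(f)$,
\[
A(v)=A(w)+t,\qquad\sigma(v)=(n+1)S(H;w)+\frac td,
\]
and either $t=0$ or $v$ is not split.
\end{lemma}

\begin{proof}
By Remark \ref{rem:cone}, the ring $R'=\gr_w(R/(f))$ is a finitely generated normal domain. Fix bihomogeneous generators of $R'$, of weights $w_i$. Fix also finitely many bihomogeneous generators $G_j$ of the ideal of relations, of weights $\omega_j$.

Choose homogeneous lifts $z_i\in R$ of the generators. The $z_i$ and $f$ generate $R$, and we can write
\begin{equation}\label{eq:relations}
G_j(z)=H_j(z,f),
\end{equation}
where $H_j$ has the same degree as $G_j$, and the monomials of $H_j$ not involving $f$ have weight greater than $\omega_j$. Give $z_i$ the weight $w_i$. Give $f$ the smallest weight $t\ge0$ for which all monomials of each $H_j$ have weight at least $\omega_j$. These weights generate a filtration $v$ of $R$. Note that $t\in\frac1M\bZ$, for an integer $M$ depending only on $d$ and the fixed presentation of $R'$.

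The ring $(\gr_vR)/(f)$ is a quotient of $R'$. Its Hilbert function is at least that of $R/(f)$, with equality exactly when $f$ is a nonzerodivisor of $\gr_vR$. Hence $f$ is a nonzerodivisor and $(\gr_vR)/(f)=R'$. It follows that $\gr_vR$ is a normal domain, so $v$ is a valuation. It is induced from $\bP$ and nontrivial there, because some but not all $w_i$ vanish. The formula for $A(v)$ follows from Lemma \ref{lem:canonical} and adjunction. The formula for $\sigma(v)$ holds because $\gr_vR$ is free over $\bC[f]$.

Suppose that $t>0$ and that $v$ is split. Choose new lifts $z_i$ whose initial forms lie in $\ker\xi\simeq R'$. Then $v(G_j(z))>\omega_j$. So in \eqref{eq:relations} we can take all monomials of $H_j$ to have weight greater than $\omega_j$. Repeating the construction with these data lowers $t$. Since $t\in\frac1M\bZ_{\ge0}$, the process stops.
\end{proof}

The valuation of Lemma \ref{lem:lift} satisfies $A(v)-ct=A(w)+\rho_0t/d\le\rho_0\sigma(v)$. Therefore
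\begin{equation}\label{eq:rho}
\rho\le\rho_0<1,\qquad\text{and}\qquad\rho<\rho_0\ \text{ if }\ \delta(X;H)<\delta_0.
\end{equation}
In particular $N\rho\le r+\rho_0$, so Theorem \ref{thm:optimal} applies to $(\bP,cX)$.

Now let $v$ be any divisorial valuation computing $\delta(\bP,cX;H)$. Set
\[
t=v(f),\qquad B=\gr_vR,\qquad Y=\Spec B.
\]
The weight-zero part $C$ of $B$ is the homogeneous coordinate ring of the center $W\subset\bP$ of $v$. It is normal, being a ring of invariants of $B$. A valuation $u$ of $\Frac B$ is \emph{bihomogeneous} if it is invariant under the torus $\bG_m^2$ given by the two gradings. For such $u$, put
\[
\kappa(u)=\min\{u(s)/\deg s\mid s\in C\text{ homogeneous of positive degree}\}.
\]

\begin{lemma}\label{lem:main}
Every bihomogeneous divisorial valuation $u$ of $\Frac B$ with $\kappa(u)\ge0$ satisfies
\[
A(u)-c\,u(f)\ge\rho\,\sigma(u)+\vartheta\,\kappa(u).
\]
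\end{lemma}

\begin{proof}
Put $\Phi(u)=A(u)-cu(f)-\rho\sigma(u)$. We may twist $u$ by adding rational multiples of the weight and the degree to its values on bihomogeneous elements. By Lemma \ref{lem:canonical}, adding the weight changes $\Phi$ by $A(v)-ct-\rho\sigma(v)=0$. Adding the degree changes $\Phi$ by
\[
\sum a_i-cd-N\rho=r+\rho_0-N\rho\ge\vartheta.
\]
Add a large multiple of the weight, and subtract $\kappa(u)$ times the degree. The resulting valuation $u'$ is nonnegative on $B$ and vanishes on an element of positive degree. So it is induced by a valuation on $\Proj B$, possibly the trivial one. Theorem \ref{thm:optimal} gives $\Phi(u')\ge0$.
\end{proof}

\begin{proposition}\label{prop:derivations}
We have $t>0$. The partial derivatives $\partial_i=\partial/\partial x_i$ induce commuting derivations $D_i$ of $B$, possibly zero, of degree $-a_i$ and weight $-t$. They satisfy $D_i(C)=0$ and $D_iD_jf=0$, and $g_i:=D_if$ is the class of $\partial_if$ in $C$. The $g_i$ have no common zero on $W$.

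Moreover, we can choose $v$ so that it is not split.
\end{proposition}

\begin{proof}
Let $t'=\max_i(-v(\partial_i))$. The ideal of $W$ is nonzero and proper, so it is not stable under all the $\partial_i$. Hence $t'>0$. The $\partial_i$ induce commuting derivations $D_i$ of $B$ of weight $-t'$, not all zero. They kill $C$.

Let $D\ne0$ be any bihomogeneous derivation of $B$ of negative weight and degree at most $-1$. We claim that
\begin{equation}\label{eq:nonzero}
Df\ne0.
\end{equation}
Indeed, the thickening of the trivial valuation by $D$ to level $1$ is $-\deg_D$. If $Df=0$, Lemmas \ref{lem:thick} and \ref{lem:main} give $-1\ge-\rho\,b(D)$. This is impossible, as $b(D)\le1$ and $\rho<1$.

Since $D_if$ has weight $t-t'$, \eqref{eq:nonzero} gives $t\ge t'$. By quasi-smoothness, $v(\partial_if)=0$ for some $i$, so $t\le t'$. Thus $t=t'$, and the stated properties follow.

If $\rho=\rho_0$, the valuation of Lemma \ref{lem:lift} computes $\delta(\bP,cX;H)$. We have just seen that it has $t>0$, so it is not split. Suppose that $\rho<\rho_0$ and that $\xi f=1$. Lemma \ref{lem:main} applied to $-\deg_\xi$ gives $-1+c\ge-\rho\,b(\xi)\ge-\rho/d$. This says that $\rho\ge\rho_0$, a contradiction.
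\end{proof}

From now on $v$ is not split. We record the effect of thickening by one derivation.

\begin{lemma}\label{lem:single}
Let $D\ne0$ be a derivation of $B$ of weight $-t$ and degree at most $-1$. Let $u\ge0$ be a bihomogeneous divisorial valuation, and put $\lambda=\max\{0,u(Df)-u(D)\}$. Then
\begin{equation}\label{eq:single}
\lambda\,(1-\rho\,b(D))\le A(u)-\rho\,\sigma(u)-\vartheta\,\kappa(u).
\end{equation}
If $D/Df$ has a pole along a prime divisor $Z\subset Y$ and $u=\ord_Z$, then $\lambda\ge1$ and $u(D)\le0$.
\end{lemma}

\begin{proof}
Let $u'$ be the thickening of $u$ by $D$ to level $u(Df)$. For reasons of weight, $D^2f=0$ and $D(C)=0$. So $u'(f)\ge0$ and $\kappa(u')=\kappa(u)$. Now \eqref{eq:single} follows from \eqref{eq:thickone} and Lemma \ref{lem:main}.

A polar divisor $Z$ of $D/Df$ is invariant under the torus, and $\ord_Z(D/Df)\le-1$. So $\lambda\ge1$, and \eqref{eq:single} gives $\sigma(u)\le b(D)$. By Remark \ref{rem:degree}, this rules out $u(D)\ge1$.
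\end{proof}

\section{Bounds along the null cone}\label{sec:null}

The \emph{null cone} $\cN\subset Y$ is the zero locus of the elements of positive degree of $C$. Let $p$ be its codimension in $Y$. Let $q$ be the largest number of independent derivations among the $D_i$, and let $b$ be the invariant of Section \ref{sec:thick} for $q$ independent ones.

\begin{setup}\label{setup:null}
In addition to Setup \ref{setup:main}, we assume the following for some rational numbers $h_1\ge h_2\ge1$.
\begin{enumerate}
\item[(a)] The polynomial $f$ contains no monomial $x_ix_j$ with $i\ne j$.
\item[(b)] The ring $C$ is finite over a subring generated by classes of coordinates, of which one has degree at most $h_1$ and the others have degree at most $h_2$.
\item[(c)] We have $\eps(\tau-1)>\max\{1,\ h_1-1-\vartheta\}$.
\end{enumerate}
\end{setup}

The first proposition is where the threshold of Example \ref{ex:eckardt} appears.

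\begin{proposition}\label{prop:rankone}
We have $\dim W\ge1$ and $q\ge2$.
\end{proposition}

\begin{proof}
Let $\mathfrak m\subset C$ be the irrelevant ideal. We first find $i$ with $0\ne g_i\in\mathfrak m^2$. After a linear change among the coordinates of degree $d/2$, two such coordinates would give a monomial $x_ix_j$. We understand (a) to hold in all homogeneous coordinates, as it does in our applications. So the quadratic part of $f$ is a multiple of a single square $x_j^2$, and $g_i\in\mathfrak m^2$ for $i\ne j$. If all these $g_i$ vanish, the Euler relation gives $x_jg_j=0$ in $C$. Then $x_j=0$ in $C$, and $0\ne g_j\in\mathfrak m^2$.

Suppose that $\dim W=0$ or $q=1$. Then $\xi=D_i/g_i$ is regular outside $\cN$. In the first case, this is because $g_i$ has no zero on $W$. In the second, it is because $\xi=D_j/g_j$ whenever $g_j\ne0$. As $Y$ is normal and $v$ is not split, $\xi$ has a pole along a prime divisor $Z\subset\cN$.

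Put $u=\ord_Z$ and $\kappa=\kappa(u)$. By (b) we have $\kappa\ge1/h_1$, and by \eqref{eq:regular} we have $\sigma(u)\ge\kappa$. Lemma \ref{lem:single} and Remark \ref{rem:degree} give
\[
u(g_i)\Bigl(1-\frac\rho{a_i}\Bigr)\le1-(\rho+\vartheta)\kappa.
\]
Since $u(g_i)\ge2$, this implies $a_i<2\rho$. Since $u(g_i)\ge\kappa(d-a_i)$, it also implies
\[
(d-a_i)\Bigl(1-\frac\rho{a_i}\Bigr)\le h_1-\rho-\vartheta<\eps\tau,
\]
where the last step is (c). But $d>2$ by (c), so
\[
(d-a_i)\Bigl(1-\frac\rho{a_i}\Bigr)-\eps\tau=(a_i-1)\Bigl(\frac{\rho d}{a_i}-1\Bigr)\ge0.
\]
This is a contradiction.
\end{proof}

To apply Proposition \ref{prop:convex} we need derivations of degree $-1$, so we pass to a cover. Let $e$ be a sufficiently divisible positive integer. Let $y_0,\dots,y_{\dim W}\in C$ be general forms of degree $e$ for the original integer grading. Set
\[
B'=B[\zeta_0,\dots,\zeta_{\dim W}]/(\zeta_j^e-y_j).
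\]
Since $\dim W\ge1$, Bertini's theorem shows that each $y_j$ has a simple zero along a prime divisor of $Y$ on which the others do not vanish. Hence $B'$ is a graded domain. It is free over $B$, with basis the monomials $\zeta^\alpha$ for $0\le\alpha_j<e$.

The $D_i$ extend to $B'$ by $D_i\zeta_j=0$. Let $\cV$ be the span of those derivations $\zeta_j^mD_i$, $m\ge0$, that have degree $-1$. It is a commuting family of generic rank $q$. The elements $Ef$ with $E\in\cV$ have degree $\tau$, and they have no common zero outside the preimage of $\cN$. The invariant $b$ is the same on $B'$ as on $B$, because the $\zeta^\alpha$ are killed by $\cV$. In particular $b\le q$.

Thicken the trivial valuation by $q$ independent $D_i$, all to level $1$. The result has $A=-q$ by \eqref{eq:thickA}, has $\sigma=-b$, and takes the value $-1$ on $f$. Lemma \ref{lem:main} gives
\begin{equation}\label{eq:first}
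\rho b\ge q-c\ge q-1+\frac\rho d,\qquad\text{hence}\qquad q\eps<1.
\end{equation}
By (c) we have $\eps/\rho>1/(\tau-2)$. So \eqref{eq:first} implies
\begin{equation}\label{eq:blower}
\tau b>\tau(q-1)+\frac{(q-1)\tau}{\tau-2}+\frac{\tau}{\tau+1}>\tau(q-1)+q+\frac{2q-3}{\tau-2}.
\end{equation}

The next proof uses quasi-smoothness along all of $W$, in the spirit of Zak's theorem on tangencies \cite{Zak93}.

\begin{proposition}\label{prop:codim}
We have $p\le q$.
\end{proposition}

\begin{proof}
Suppose that $p>q$. Evaluating the vector fields in $\cV$ defines a rational map from $\Proj B'$ to the Grassmannian of rank $q$ quotients of $\cV$. Resolve it on a smooth projective variety $V$, of dimension $m=N-1$. We obtain a quotient bundle $\cV\otimes\cO_V\to\cE$ of rank $q$. We write $H$ also for the pull-back to $V$ of the class of degree $1$. Away from $\cN$, the map $E\mapsto Ef$ induces a surjection $\cE\to\cO(\tau H)$. Let $\cE'$ be its kernel.

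Since $p>q$, a general complete intersection of dimension $q$ in $\Proj B'$ avoids $\cN$. Let $\Sigma\subset V$ be its preimage, and take general $E_1,\dots,E_{q+1}\in\cV$. Let $\Gamma\subset\Sigma$ be the curve $E_1f=\cdots=E_{q-1}f=0$. Then $E_1\wedge\cdots\wedge E_{q-1}$ is a section of $\det\cE'|_\Gamma$. By Kleiman's transversality theorem it has only finitely many zeros. Thus $c_1(\cE)\cdot\Gamma\ge\tau H\cdot\Gamma$. As $\Gamma$ is numerically a positive multiple of $H^{m-1}$, the divisor $\Delta=(E_1\wedge\cdots\wedge E_q=0)$ on $V$ satisfies
\[
\Delta\cdot H^{m-1}\ge\tau H^m.
\]
By generality, $\Delta$ is reduced. At the generic point of each of its components, $V\to\Proj B'$ is an isomorphism and $E_1,\dots,E_{q-1},E_{q+1}$ is a basis of $\cE$.

Let $F(s)$ be the least order of $s\in B'$ along a component of $\Delta$. The Khovanskii--Teissier inequality gives
\[
\vol(H-x\Delta)\le H^m\cdot\max\{0,1-\tau x\}^m.
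\]
Integrating, we get $\sigma(F)\le1/\tau$.

Write $E_q=\sum_{i<q}\varphi_iE_i+\varphi E_{q+1}$. The functions $\varphi_i$ and $\varphi$ are killed by $\cV$. At the generic points of $\Delta$, the $\varphi_i$ are regular and $\varphi$ vanishes. In particular, no element of $\cV$ lowers the order along a component of $\Delta$. Put
\[
F'(s)=\min_I\bigl(F(E_1^{I_1}\cdots E_q^{I_q}s)-|I|\bigr).
\]
Expand $E_q^{I_q}$ by the binomial theorem. The term containing $\varphi^jE_{q+1}^j$ kills $s$ unless $|I|-j\le\deg_{E_1,\dots,E_{q-1}}(s)$. Hence $F'\ge F-\deg_{E_1,\dots,E_{q-1}}$. By \eqref{eq:add} and Proposition \ref{prop:convex}(1), we get $\sigma(F)-\sigma(F')\le q-1$.

On the other hand, Proposition \ref{prop:convex}(2) with $\mu=1$ and $\eta=0$ gives $\sigma(F)-\sigma(F')\ge b-q/\tau$. So $\tau b\le\tau(q-1)+q$, which contradicts \eqref{eq:blower}.
\end{proof}

\begin{proposition}\label{prop:null}
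There are real numbers $A$ and $\sigma$ with
\[
A\le h_1+(p-1)h_2,\qquad p\le\sigma\le A/\rho,
\]
such that, for every $0\le\eta<q$,
\begin{equation}\label{eq:null}
A-\vartheta-\rho\sigma\ge\eps\tau\Bigl(b-\frac{\eta^2}{2(q-\eta)}\Bigr)-\eps(q-\eta)\sigma.
\end{equation}
If $q=2$ and $\mu_0:=2\sigma/(b-1)\le\tau$, then also
\begin{equation}\label{eq:nulltwo}
A-\vartheta-\rho\sigma\ge\eps(2\tau-\mu_0).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathfrak p\subset B$ be the prime ideal of a component of $\cN$ of codimension $p$. Let $y\in C$ be the class of the distinguished coordinate in (b). For sufficiently divisible $e$, put
\[
\mathfrak a=(y^{e/h_1})+\mathfrak p^{e/h_2}.
\]
We claim that the log canonical threshold of $\mathfrak a$ at $\mathfrak p$ is at most $(h_1+(p-1)h_2)/e$.

The threshold of $\mathfrak p$ itself is at most $p$, by \cite[Theorem 18.22]{Kol92} applied to a general transversal slice. This proves the claim if $y=0$. Otherwise we use Takagi's summation formula \cite[Theorem 3.2]{Tak06}, valid on normal $\bQ$-Gorenstein varieties:
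\[
\mathcal J\bigl((\mathfrak a_1+\mathfrak a_2)^x\bigr)=\sum_{x_1+x_2=x}\mathcal J(\mathfrak a_1^{x_1}\mathfrak a_2^{x_2}).
\]
If $\mathfrak a^{x/e}$ is klt at $\mathfrak p$, then so is $y^\alpha\mathfrak p^\beta$ for some $\alpha,\beta\ge0$ with $\alpha h_1+\beta h_2=x$. As $y\in\mathfrak p$, this forces $\alpha<1$ and $\alpha+\beta<p$. So $x<h_1+(p-1)h_2$, which proves the claim.

The ideals $\mathfrak p$ and $\mathfrak a$ are invariant under the connected group generated by the torus and the flows of the $D_i$. Take a divisor computing the threshold on an equivariant log resolution. Let $u$ be its valuation, scaled so that $u(\mathfrak a)=e$. Then $u\ge0$ is bihomogeneous, $u(D_i)\ge0$ for all $i$, and $A:=A(u)\le h_1+(p-1)h_2$. By (b) we have $\kappa(u)\ge1$.

As $B$ is Cohen--Macaulay, $C$ contains a homogeneous $B$-regular sequence of length $p$. So $\sigma:=\sigma(u)\ge p$ by \eqref{eq:regular}. Lemma \ref{lem:main} gives $\rho\sigma\le A$.

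Choose $q$ independent derivations among the $D_i$. For rational $\mu\ge0$, let $u_\mu$ be the thickening of $u$ by them, where $D_i$ has level $\mu+1-a_i$. Then $u_0=u$. Put
\[
\Lambda(\mu)=A-A(u_\mu),\qquad L(\mu)=\sigma-\sigma(u_\mu).
\]
By \eqref{eq:thickA}, $\Lambda$ is convex and piecewise linear with slopes in $\{0,\dots,q\}$, and $\Lambda(0)=0$. Thickening by one derivation at a time, and using \eqref{eq:thickone} with $b(D_i)\le1$, gives $L\le\Lambda$.

Since $u(g_i)\ge d-a_i$ and $D_iD_jf=0$, we have $u_\tau(f)\ge0$. Lemma \ref{lem:main} for $u_\tau$ now gives
\begin{equation}\label{eq:Lambda}
A-\vartheta-\rho\sigma\ge\Lambda(\tau)-\rho L(\tau)\ge\eps\Lambda(\tau).
\end{equation}

Extend $u_\mu$ to $B'$ by
\[
F_\mu\Bigl(\sum_\alpha s_\alpha\zeta^\alpha\Bigr)=\min_\alpha\bigl(u_\mu(s_\alpha)+\deg\zeta^\alpha\bigr).
\]
This is a filtration, because $u_\mu(y_j)=u(y_j)\ge\deg y_j$. We have $\sigma(F_\mu)=\sigma(u_\mu)$, $F_0\ge0$ and $F_\mu\le F_0$. Every element of $\cV$ of the form $\zeta_j^mD_i$, with $D_i$ among the chosen derivations, raises $F_\mu$ by at least $\mu$. So Proposition \ref{prop:convex}(2) gives
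\begin{equation}\label{eq:L}
\Lambda(\mu)\ge L(\mu)\ge\mu\Bigl(b-\frac{\eta^2}{2(q-\eta)}\Bigr)-(q-\eta)\sigma.
\end{equation}
With \eqref{eq:Lambda}, this proves \eqref{eq:null}.

Let $q=2$, so that $b>1$ by \eqref{eq:first}. Taking $\eta=0$ in \eqref{eq:L}, we get $\Lambda(\mu_0)\ge\mu_0$, and $\Lambda(\mu)>\mu$ for $\mu>\mu_0$. By convexity, $\Lambda$ has slope $2$ beyond $\mu_0$. Hence $\Lambda(\tau)\ge2\tau-\mu_0$, and \eqref{eq:nulltwo} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

Here $r=n+1+a-d$ and $\tau=ak$. We assume that the theorem fails, and first check the hypotheses of Setups \ref{setup:main} and \ref{setup:null}.

For (1), take $\delta_0=r$, so that $\vartheta=0$ and $1-\rho_0=(d-a)/(n+1)$. The condition $n<n_0$ is equivalent to $(1-\rho_0)(\tau-1)>a-1$.

For (2), take $\delta_0=n(n+1)/(n+d-1)$. We have $\delta_0\le r$ since $n\ge n_0$, with equality if $n=n_0$. Now $1-\rho_0=(d-1)/(n+d-1)$, and one computes $(1-\rho_0)(\tau-1)=a-1-\vartheta$. This is at least $1$, because $n\le(d-1)(d-3)$. Our assumption is $\delta(X;H)<\delta_0$, so $\rho<\rho_0$ by \eqref{eq:rho}.

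In both cases we obtain
\begin{equation}\label{eq:hyp}
\eps(\tau-1)>\max\{1,\ a-1-\vartheta\}.
\end{equation}
The degree $d$ is not a sum of the weights of two distinct coordinates. So Setup \ref{setup:null} holds with $(h_1,h_2)=(a,1)$. If the point $P=[0:\cdots:0:1]$ does not lie on $W$, it also holds with $(h_1,h_2)=(1,1)$.

\begin{lemma}\label{lem:reduction}
We have $P\in W$ and $q=2$.
\end{lemma}

\begin{proof}
We know that $q\ge2$. By \eqref{eq:first} and \eqref{eq:hyp}, the integer $\tau$ is at least $q+2$. Put $T=\tau\bigl(b-\frac1{2q-2}\bigr)$. Apply \eqref{eq:null} with $\eta=1$, and use $\sigma\ge p$, $q\eps<1$ and $p\le q$. We get
\begin{equation}\label{eq:Tupper}
\eps T\le A-\vartheta-(1-q\eps)\sigma\le h_1-1-\vartheta+q^2\eps.
\end{equation}
On the other hand, \eqref{eq:blower} gives
\begin{equation}\label{eq:Tlower}
T>\tau\Bigl(q-1-\frac1{2q-2}\Bigr)+q+\frac{2q-3}{\tau-2}.
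\end{equation}

If $P\notin W$, then \eqref{eq:Tupper} with $h_1=1$ gives $T\le q^2$. But \eqref{eq:Tlower} gives
\[
T>q^2+2q-2-\frac{q+2}{2q-2}\ge q^2.
\]
So $P\in W$.

With $h_1=a$, the inequalities \eqref{eq:Tupper} and \eqref{eq:hyp} give $T-\tau<q^2-1$. If $q\ge4$, then \eqref{eq:Tlower} gives
\[
T-\tau>q^2-4-\frac{q+2}{2q-2}+q\ge q^2-1.
\]
If $q=3$, then $\tau\ge6$, since $\tau=ak\ge5$ is not prime. In this case \eqref{eq:Tlower} gives
\[
T-\tau>\frac{3\tau}4+3+\frac3{\tau-2}>8.
\]
Hence $q=2$.
\end{proof}

It remains to exclude this last case, using the orbifold structure at $P$. Note that $b>1/\rho$ by \eqref{eq:first}, and $p\le2$ by Proposition \ref{prop:codim}. Let $C_1\subset C$ be the space of linear forms. It is nonzero because $\dim W\ge1$, and its only zero on $W$ is $P$. Let $\cN_1\supset\cN$ be its zero locus in $Y$.

Let $\cV_1$ be the span of $D_0,\dots,D_n$ and of the derivations $x^{a-1}D_{n+1}$ with $x\in C_1$. It has generic rank $2$. The forms $Df\in C$ with $D\in\cV_1$ have degree $ak$, and they have no common zero on $W$. At $P$ this holds because $\partial_{n+1}f(P)=0$.

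Call a nonzero derivation $D$ of $B$ \emph{special} if it has degree $-1$, is a combination of the $D_i$ with coefficients in $\Frac C$, and $Df$ vanishes at $P$. In that case $Df\ne0$ by \eqref{eq:nonzero}, and
\begin{equation}\label{eq:special}
Df\in\sum_{i=0}^{k-1}x_{n+1}^i\,C_1^{a(k-i)}.
\end{equation}

\begin{lemma}\label{lem:special}
Let $D$ be special, and let $Z\subset\cN_1$ be a prime divisor of $Y$. Then $\ord_Z(D)\ge\ord_Z(Df)\ge2$. In particular, $D/Df$ is regular along $Z$.
\end{lemma}

\begin{proof}
Put $u=\ord_Z$. We have $u(Df)\ge a\ge2$ by \eqref{eq:special}, and $\sigma(u)\ge1$ by \eqref{eq:regular}. Suppose that $\lambda=u(Df)-u(D)\ge1$. Then \eqref{eq:single} gives $\lambda(1-\rho\,b(D))\le1-\rho$. So $\lambda=1$ and $b(D)=1$. But then $u(D)\ge1$, which contradicts Proposition \ref{prop:convex}(3).
\end{proof}

\begin{lemma}\label{lem:dependent}
No two special derivations are independent.
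\end{lemma}

\begin{proof}
Otherwise Proposition \ref{prop:convex}(1) gives a special $D$ such that $\beta:=b(D)$ satisfies
\[
\beta\ge\frac b2>\frac1{2\rho}.
\]
Suppose that $\cN_1$ contains a prime divisor $Z$. Lemma \ref{lem:special} and Proposition \ref{prop:convex}(3) give $\sigma(\ord_Z)>2\beta>1/\rho$. This contradicts Lemma \ref{lem:main}.

So $\cN_1$ has codimension at least $2$, and therefore $p=2$. Over the generic point of a component of $\cN$ of codimension $2$, take the blow-up if $Y$ is smooth there, and the minimal resolution otherwise. Let $u$ be the order along an exceptional divisor. It is bihomogeneous and integer-valued, and $A(u)\le2$. Two general elements of $C_1$ form a regular sequence, so $\sigma(u)\ge2$. By \eqref{eq:special}, $u(Df)\ge k-1+a\ge3$.

Put $\theta=u(D)\in\bZ$. Then \eqref{eq:single} gives
\[
\max\{0,3-\theta\}\,(1-\rho\beta)\le2-\rho\,\sigma(u).
\]
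If $\theta\ge1$, Proposition \ref{prop:convex}(3) also gives $\beta<1$ and $\sigma(u)\ge2\theta\beta/(2-\beta)$. There are four cases.
\begin{itemize}
\item If $\theta\le0$, then $3\eps\le2\eps$.
\item If $\theta=1$, then $2\le\sigma(u)\le2\beta<2$.
\item If $\theta=2$, then $2\le\sigma(u)\le1/\rho+\beta<3\beta$. So $\beta>2/3$, and then $\sigma(u)\ge4\beta/(2-\beta)>3\beta$.
\item If $\theta\ge3$, then $2/\rho\ge\sigma(u)\ge6\beta/(2-\beta)>4\beta>2/\rho$.
\end{itemize}
Each case is contradictory.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:one}]
The space $\cV_1f$ has no base point on $W$, so its dimension is at least $\dim W+1\ge2$. Hence $\cV_1$ contains a special derivation $D$. By Lemma \ref{lem:dependent}, the rational derivation $\xi=D/Df$ does not depend on the special derivation $D$. By Lemma \ref{lem:special}, it is regular along every prime divisor in $\cN_1$.

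\smallskip
\noindent\textbf{Case 1: $\dim W=1$.}
The curve $W$ is normal. It is dominated by the klt Fano variety $\Proj B$, which has irregularity zero, so $W\simeq\bP^1$. Take $E\in\cV_1$ independent of $D$. It is not special, so $Ef$ does not vanish at $P$.

Let $\varphi$ be a rational function on $W$ whose only pole is at $P$, of order equal to the vanishing order of $Df/Ef$ at $P$. Since $C$ is normal, $\varphi\,Df$ is an element of $C$, and it does not vanish at $P$. The derivation $\varphi D=(\varphi\,Df)\,\xi$ is regular outside $\cN_1$, and also along every prime divisor in $\cN_1$. So it is a derivation of $B$. For a suitable constant $\gamma$, the derivation $E-\gamma\varphi D$ is special. It is independent of $D$, which contradicts Lemma \ref{lem:dependent}.

\smallskip
\noindent\textbf{Case 2: $\dim W\ge2$.}
There are special $D',D''\in\cV_1$ such that $\psi=D'f/D''f$ is not constant. For general $\gamma\in\bC$, take
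\[
D=D'+\gamma D''=(\psi+\gamma)D''.
\]
As $D''\psi=0$, this special derivation has positive order along a prime divisor of zeros of $\psi+\gamma$. Thus $b(D)<1$ by Proposition \ref{prop:convex}(3).

Since $v$ is not split, $\xi$ has a pole along a prime divisor $Z\not\subset\cN_1$. Every form in $\cV_1f$ that vanishes at $P$ must vanish on $Z$. These forms are a hyperplane in a base point free ample system on $W$, so they have only finitely many common zeros. Hence $Z$ maps to a point of $W$. We have $\dim C_1\ge\dim W\ge2$, so a nonzero element of $C_1$ vanishes at this point. Thus $\sigma(\ord_Z)\ge1$. Lemma \ref{lem:single} now gives $1-\rho\,b(D)\le1-\rho$, which contradicts $b(D)<1$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

Divide all degrees by $a_0$, so that $h=\max\{h_1,2h_2+2\}\ge4$. Take $\delta_0=r$, so that $\vartheta=0$. The inequality \eqref{eq:bound} says that $(1-\rho_0)(\tau-1)>h-1$.

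Suppose that $X$ is not K-stable and \eqref{eq:bound} holds, or that $X$ is K-unstable and the two sides of \eqref{eq:bound} are equal. Then Setup \ref{setup:main} applies. By \eqref{eq:rho} we have $\eps(\tau-1)>h-1$, that is,
\begin{equation}\label{eq:hypgen}
\eps\tau>h-\rho.
\end{equation}

We check Setup \ref{setup:null}. Condition (c) has just been verified. For (a), suppose that $d=a_i+a_j$ with $i\ne j$. Then $r\ge n$. Also $d\le2h$, since an omitted weight is at most $d/2$. So the right side of \eqref{eq:bound} is at most $(n+1)/2<n$, a contradiction.

Condition (b) is clear if no weight is omitted. If $a_j$ is omitted, we may choose coordinates at the outset so that $x_j^{d/a_j}$ occurs in $f$, as in \cite{ST24}. Indeed, otherwise quasi-smoothness gives a monomial $x_j^mx_i$ of $f$ with $i\ne j$, and we add a general multiple of $x_j^{a_i/a_j}$ to $x_i$. Since $W\subset X$, the ring $C$ is then finite over the subring generated by the other coordinates.

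By Section \ref{sec:null}, we have $q\ge2$, and the numbers of Proposition \ref{prop:null} satisfy
\[
A\le h+(q-1)h_2,\qquad\rho\sigma\le A.
\]

\smallskip
\noindent\textbf{Case 1: $q\ge3$.}
Apply \eqref{eq:null} with $\eta=0$. Since $q\eps<1$, we get
\[
\eps\tau b\le A+(q\eps-\rho)\sigma\le A+\eps\sigma\le A/\rho.
\]
By \eqref{eq:first} and \eqref{eq:hypgen}, it follows that $(h-\rho)(q-1)<h+(q-1)h_2$. Therefore
\[
(q-2)h<(q-1)(h_2+\rho)<(q-1)h/2,
\]
which is false for $q\ge3$.

\smallskip
In the remaining cases $q=2$. Then \eqref{eq:first} gives $\rho>1/2$ and $b\ge1+\eps/\rho+1/d$. Also $A\le h+h_2\le\frac32h-1$.

\smallskip
\noindent\textbf{Case 2: $q=2$ and $\rho\le2/3$.}
Apply \eqref{eq:null} with $\eta=2-\rho/\eps\in[0,1)$. The terms in $\sigma$ cancel, and $b>1+1/(2-\eta)$. So
\[
A>\eps\tau\Bigl(1+\frac{2-\eta^2}{2(2-\eta)}\Bigr)\ge\frac32\,\eps\tau>\frac32(h-\rho)\ge\frac32h-1,
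\]
a contradiction.

\smallskip
\noindent\textbf{Case 3: $q=2$ and $\rho>2/3$.}
Recall that $\sigma=(b-1)\mu_0/2$. If $\mu_0\ge\tau$, then \eqref{eq:null} with $\eta=0$ gives
\[
A\ge\eps\tau b+(\rho-2\eps)\sigma\ge\eps\tau+\frac{\rho(b-1)\tau}2.
\]
If $\mu_0\le\tau$, then \eqref{eq:nulltwo} gives
\[
A\ge\eps\tau+\frac{\rho(b-1)}2\,\mu_0+\eps(\tau-\mu_0).
\]
Either way,
\[
A-\eps\tau\ge\min\Bigl\{\frac{\rho(b-1)\tau}2,\ \eps\tau\Bigr\}.
\]
By \eqref{eq:hypgen}, the left side is less than $h/2-\eps$. On the right side, $\eps\tau>h/2$, and
\[
\rho(b-1)\tau\ge\eps\tau+\frac{\rho\tau}d>h-\frac\rho d>h-2\eps,
\]
because $\eps d>1$. This contradiction completes the proof. \qed

\section{Proof of Corollary \ref{cor:two}}\label{sec:two}

We return to the integer grading. For $\bP(1^{n+1},a)$, the following computation is in \cite[Section 7.2]{CFST}, which builds on \cite{AZ22}.

\begin{lemma}\label{lem:eckardt}
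Let $n\ge2$, and let
\[
X=\bigl(x_{n+1}^kx_0+g(x_0,\dots,x_n)=0\bigr)\subset\bP(a_0,\dots,a_{n+1})
\]
be well-formed and quasi-smooth of degree $d$, where the weights need not be ordered. Then
\[
\delta(X;\cO_X(1))\le\frac{(n+1)(a_1+\cdots+a_n)}{n-1+d/a_0}.
\]
If $X$ is Fano of index $r$ and $r(d-2a_0)\ge(n+1)a_0(d-a_0-a_{n+1})$, then $X$ is not K-stable.
\end{lemma}

\begin{proof}
The polynomial $\bar g=g(0,x_1,\dots,x_n)$ has no critical point other than the origin. Otherwise, solving $x_{n+1}^k=-\partial_0g$ at such a point would contradict quasi-smoothness.

Give $x_0,\dots,x_{n+1}$ the weights $d,a_1,\dots,a_n,0$. The initial form of the equation is $x_{n+1}^kx_0+\bar g$, which has weight $d$ and defines a normal domain. So these weights define a valuation $w$ on $X$. By Lemma \ref{lem:canonical} and adjunction, $A(w)=a_1+\cdots+a_n$. On the polynomial ring the weights have $\sigma=n+d/a_0$. Passing to the quotient by a form of degree $d$ and weight $d$ subtracts $1$. Hence $(n+1)S(\cO_X(1);w)=n-1+d/a_0$, which proves the bound.

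The last assertion follows from $a_1+\cdots+a_n=r+d-a_0-a_{n+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
In the first case omit the weight $a$, and in the second omit nothing. In both cases $h=b$, so Theorem \ref{thm:general} shows that the condition is sufficient.

Let $x_0,\dots,x_{n-1},z,y$ be the coordinates of $\bP(1^n,a,b)$. In the two cases, respectively, the polynomials
\[
y^kx_0+z^{d/a}+\sum_ix_i^d\qquad\text{and}\qquad y^kx_0+z^{(d-1)/a}x_1+\sum_ix_i^d
\]
define well-formed quasi-smooth hypersurfaces. By Lemma \ref{lem:eckardt}, these are not K-stable when the condition fails.
\end{proof}

\begin{thebibliography}{GMSY07}

\bibitem[AZ22]{AZ22} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem[AZ23]{AZ23} H.~Abban and Z.~Zhuang, \emph{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. \textbf{172} (2023), 1109--1144.

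\bibitem[ADL24]{ADL24} K.~Ascher, K.~DeVleming and Y.~Liu, \emph{Wall crossing for K-moduli spaces of plane curves}, Proc. Lond. Math. Soc. \textbf{128} (2024).

\bibitem[Ber90]{Ber90} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem[BJ20]{BJ20} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[BLZ22]{BLZ22} H.~Blum, Y.~Liu and C.~Zhou, \emph{Optimal destabilization of K-unstable Fano varieties via stability thresholds}, Geom. Topol. \textbf{26} (2022), 2507--2564.

\bibitem[Bou14]{Bou14} S.~Boucksom, \emph{Corps d'Okounkov}, S\'eminaire Bourbaki, Ast\'erisque \textbf{361} (2014), 1--41.

\bibitem[BC11]{BC11} S.~Boucksom and H.~Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. \textbf{147} (2011), 1205--1229.

\bibitem[CDD26]{CDD26} L.~Campo, K.~DeVleming and T.~Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

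\bibitem[CFST26]{CFST} L.~Campo, K.~Fujita, T.~Sano and L.~Tasin, \emph{K-stability of Fano weighted hypersurfaces via plt flags and convex geometry}, arXiv:2601.02974.

\bibitem[CO24]{CO24} L.~Campo and T.~Okada, \emph{K-stability of Fano threefold hypersurfaces of index 1}, preprint, 2024.

\bibitem[Fre17]{Fre17} G.~Freudenburg, \emph{Algebraic theory of locally nilpotent derivations}, 2nd ed., Springer, 2017.

\bibitem[Fuj19]{Fuj19} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\bQ$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 309--338.

\bibitem[GMSY07]{GMSY} J.~Gauntlett, D.~Martelli, J.~Sparks and S.-T.~Yau, \emph{Obstructions to the existence of Sasaki--Einstein metrics}, Comm. Math. Phys. \textbf{273} (2007), 803--827.

\bibitem[JKW26]{JKW26} D.~Jeong, I.-K.~Kim and J.~Won, \emph{Numerical classification and K-stability of weighted del Pezzo surfaces}, arXiv:2612.16086.

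\bibitem[JK01]{JK01} J.~Johnson and J.~Koll\'ar, \emph{K\"ahler--Einstein metrics on log del Pezzo surfaces in weighted projective 3-spaces}, Ann. Inst. Fourier \textbf{51} (2001), 69--79.

\bibitem[Kol92]{Kol92} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Li17]{Li17} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017), 3147--3218.

\bibitem[LS14]{LS14} C.~Li and S.~Sun, \emph{Conical K\"ahler--Einstein metrics revisited}, Comm. Math. Phys. \textbf{331} (2014), 927--973.

\bibitem[LX26]{LX26} K.~Liu and H.~Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

\bibitem[LST22]{LST} Y.~Liu, T.~Sano and L.~Tasin, \emph{Infinitely many families of Sasaki--Einstein metrics on spheres}, arXiv:2203.08468.

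\bibitem[LXZ22]{LXZ22} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022), 507--566.

\bibitem[ST24]{ST24} T.~Sano and L.~Tasin, \emph{Delta invariants of weighted hypersurfaces}, arXiv:2408.03057.

\bibitem[Tak06]{Tak06} S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006), 1345--1362.

\bibitem[Tem16]{Tem16} M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in: Nonarchimedean and tropical geometry, Springer, 2016, 195--285.

\bibitem[Zak93]{Zak93} F.~Zak, \emph{Tangents and secants of algebraic varieties}, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
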